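\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Tw}{\mathcal{Z}}
\newcommand{\ddbar}{i\partial\overline\partial}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\re}{Re}

\title{Fundamental groups of compact pseudo-K\"ahler and pseudo-Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that every finitely presented group is the fundamental group of a compact pseudo-K\"ahler manifold of complex dimension four, and of a compact pseudo-Sasaki manifold of dimension nine. The same holds in every indefinite complex signature $(p,q)$ with $\max\{p,q\}\geq3$.

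The pseudo-K\"ahler manifolds are resolutions of pseudo-K\"ahler-Einstein orbifolds. Along the way, we show that every finitely presented group is the fundamental group of the space of Reeb orbits of a compact indefinite Sasaki-Einstein manifold.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: 53C50; 53C25, 53C55, 32Q55, 20F55}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

A K\"ahler metric imposes strong conditions on the fundamental group of a compact manifold (\cite{ABCKT}), and so does a Sasaki metric (\cite{BG}). For instance, the first Betti number of every subgroup of finite index is even.

Much of this rigidity disappears when the metric is allowed to be indefinite. Nilmanifolds other than tori can be pseudo-K\"ahler (see e.g.~\cite{CFU,LU}). Conti, Rossi and Segnan Dalmasso \cite{CRS} extend pseudo-K\"ahler nilpotent Lie algebras to pseudo-K\"ahler-Einstein and Sasaki-Einstein solvmanifolds, the latter of a type with no Riemannian counterpart; further constructions appear in~\cite{CG}. Compact pseudo-K\"ahler-Einstein manifolds also arise as quotients of flag domains (\cite{GS}). All these examples are locally homogeneous, so the fundamental groups of the compact ones are very special, and in complex dimension two the topology is known to be constrained (\cite{Petean}). This leaves a basic question: does an indefinite K\"ahler or Sasaki metric impose \emph{any} condition on the fundamental group of a compact manifold?

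A pseudo-K\"ahler structure consists of a complex structure and a symplectic form of type $(1,1)$. Taken separately, neither imposes a condition: every finitely presented group is the fundamental group of a compact complex threefold (Taubes \cite{Taubes}) and of a compact symplectic four-manifold (Gompf \cite{Gompf}). The results closest to ours use twistor spaces of hyperbolic four-orbifolds. Panov and Petrunin \cite{PP} resolved these spaces in the complex category, reproving Taubes' theorem, and Fine and Panov \cite{FP2} resolved them in the symplectic category, obtaining symplectic Calabi-Yau six-manifolds with arbitrary fundamental group. The two resolutions do not come with a compatibility between the complex and symplectic structures. The difficulty lies in the half-turns of hyperbolic space: their fixed curves in twistor space have indefinite normal bundle, so the usual construction of a K\"ahler form on a blow-up does not apply.

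\smallskip
In this paper we answer the question. We show that every finitely presented group is the fundamental group of a compact pseudo-K\"ahler manifold of complex signature $(3,1)$ and of a compact Sasaki manifold of signature $(7,2)$. The same holds in every complex signature $(p,q)$ with $p,q\geq1$ and $\max\{p,q\}\geq3$ (Theorem~\ref{thm:main}). To our knowledge, this was not known in any dimension.

The construction has three steps.
\begin{itemize}
\item Given a finitely presented group $G$, we find a cocompact lattice $\Gamma$ of hyperbolic four-space whose quotient by the subgroup generated by its \emph{point reflections} is $G$ (Proposition~\ref{prop:lattice}). The input is a theorem of \cite{PP} on the right-angled dodecahedron.
\item We multiply twistor space by the hyperbolic plane, and couple $\Gamma$ to a Fuchsian group in such a way that the half-turns act freely, while the point reflections keep their fixed points. The quotient is a pseudo-K\"ahler-Einstein orbifold whose underlying space has fundamental group $G$. It is the space of Reeb orbits of a smooth Sasaki-Einstein manifold (Theorem~\ref{thm:einstein}).
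\item All the singular curves now have definite normal bundle, and we resolve them through pseudo-K\"ahler metrics (Proposition~\ref{prop:resolution}).
\end{itemize}
The symplectic form on twistor space was studied by Reznikov \cite{Reznikov}. The idea of resolving the twistor fibres over point reflections is due to Fine and Panov \cite{FP1}, who used it to construct a simply connected example; point reflections also play a central role in Kapovich's work \cite{Kapovich} on singular projective varieties. Removing fixed points by means of an auxiliary factor is an idea that goes back to Serre \cite{Serre}.

We point out two limitations. The metrics on the resolutions are only shown to be Einstein outside a small neighbourhood of the exceptional divisor. Moreover, the theorem is false in signature $(1,1)$, and we do not settle the remaining signatures $(2,1)$, $(1,2)$ and $(2,2)$.

\section{Preliminaries: circle bundles and orbit spaces}
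In this section we fix terminology and collect the results from the literature on which the construction depends.

A \emph{pseudo-K\"ahler} structure on a complex manifold is a closed, nondegenerate, real $(1,1)$-form $\omega$. It has \emph{complex signature} $(p,q)$ if the associated metric $g$ has signature $(2p,2q)$. For Sasaki structures of arbitrary signature we follow \cite{CRS}; in particular, the Reeb field $\xi$ satisfies $g(\xi,\xi)=1$. By the curvature of a Hermitian holomorphic line bundle we mean the real form $\ddbar\varphi$, where $e^{-\varphi}$ is the squared norm of a local holomorphic frame.

\begin{proposition}
\label{prop:circle}
Let $(Y,g,\omega)$ be a connected pseudo-K\"ahler manifold of complex signature $(p,q)$, and let $A$ be a Hermitian holomorphic line bundle whose curvature is a nonzero constant multiple of $\omega$. Then the unit circle bundle $S$ of $A$ has a Sasaki structure of signature $(2p+1,2q)$ whose Reeb orbits are the fibres. It is Einstein if $\ric=(2p+2q+2)g$. If $A$ has degree one on some two-sphere in $Y$, then $\pi_1(S)\cong\pi_1(Y)$.
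\end{proposition}
\begin{proof}
The Sasaki metric is $g+\eta\otimes\eta$, where $\eta$ is the multiple of the connection form with $d\eta=2\omega$. This construction (\cite{Hatakeyama}) and the computation of its Ricci tensor (\cite[Theorem~7.3.12]{BG}) do not depend on the signature; see \cite[Section~1]{CRS}. Under the last hypothesis, the map $\pi_2(Y)\to\pi_1(S^1)$ in the homotopy sequence of the bundle is onto.
\end{proof}

We compute fundamental groups by means of the following.
\begin{theorem}[\cite{Armstrong}]
\label{thm:armstrong}
Let a group $\Pi$ act properly discontinuously on a connected, simply connected manifold $D$. Then $\pi_1(\Pi\backslash D)$ is the quotient of $\Pi$ by the subgroup generated by the elements that have a fixed point.
\end{theorem}

Denote by $\Hyp^n$ real hyperbolic space. A \emph{point reflection} is an isometry of $\Hyp^n$ that fixes a point and acts as $-1$ on its tangent space.

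Let $W$ be the group generated by the reflections $s_a$ in the facets of a compact right-angled polytope in $\Hyp^n$. It is presented by the relations $s_a^2=1$ and $s_as_b=s_bs_a$ for adjacent facets $a,b$. Given a set $T$ of pairwise adjacent facets, write $s_T=\prod_{a\in T}s_a$. Every point stabilizer is conjugate to a subgroup of the form $\langle s_a\mid a\in T\rangle$, and every element of finite order is conjugate to some $s_T$ (see \cite{Davis}). The element $s_T$ is a point reflection if and only if $|T|=n$.

For a discrete group $H$ of isometries of $\Hyp^n$, let $H_{\mathrm{tor}}$ be the subgroup generated by the elements of finite order. These are the elements with a fixed point, so $\pi_1(H\backslash\Hyp^n)\cong H/H_{\mathrm{tor}}$.

\begin{theorem}[Panov--Petrunin \cite{PP}]
\label{thm:pp}
Let $W_{12}$ be the reflection group of the right-angled dodecahedron in $\Hyp^3$. For every finitely presented group $G$ there is a subgroup $H\subset W_{12}$ of finite index such that $\pi_1(H\backslash\Hyp^3)\cong G$.
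\end{theorem}

We need a small refinement.
\begin{lemma}
\label{lemma:H}
In Theorem~\ref{thm:pp}, one can take $H$ to contain a point reflection and to have arbitrarily large index.
\end{lemma}
\begin{proof}
Fix $m\geq2$ and choose $H'$ of finite index with $H'/H'_{\mathrm{tor}}\cong G\times\Z_3^m$. The point stabilizers of $H'$ are conjugate to groups of diagonal matrices in $\mathrm{O}(3)$. Such a group, if it does not contain $-1$, is generated either by at most two reflections or by at most two half-turns. The quotient of $\R^3$ is then homeomorphic to a half-space or to $\R^3$.

Thus, if $H'$ contained no point reflection, $H'\backslash\Hyp^3$ would be a three-manifold, possibly with boundary. This is impossible, because finite abelian subgroups of three-manifold groups are cyclic (\cite[Theorem~9.13]{Hempel}).

Let $H\subset H'$ be the preimage of $G$. It has index $3^m$ in $H'$ and contains all the elements of finite order of $H'$. Hence $H_{\mathrm{tor}}=H'_{\mathrm{tor}}$ and $H/H_{\mathrm{tor}}\cong G$.
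\end{proof}

\section{Lattices and point reflections}
In this section we show that every finitely presented group is obtained from a cocompact lattice of $\Hyp^4$ by killing its point reflections, and no other element of finite order is needed.

From now on, $W$ is the reflection group of the regular right-angled $120$-cell in $\Hyp^4$, and $W^+$ is its orientation-preserving subgroup. The facets of the $120$-cell correspond to the vertices of the $600$-cell, which form the binary icosahedral group $\I$ of unit quaternions. We recall its structure from \cite{Coxeter}.

Let $\tau=(1+\sqrt5)/2$. The group $\I$ consists of the binary tetrahedral group
\[\mathcal T=\{\pm1,\pm i,\pm j,\pm k,\tfrac12(\pm1\pm i\pm j\pm k)\}\]
and the even coordinate permutations of $\frac12(\pm\tau,\pm1,\pm\tau^{-1},0)$. Two elements $a,b$ are adjacent if $\langle a,b\rangle=\tau/2$, i.e.\ if they form an angle of $36^\circ$. The simplices of the boundary of the $600$-cell are the sets of pairwise adjacent vertices. The links of a vertex, an edge and a triangle are, respectively, an icosahedron, a pentagon and two points. Each tetrahedron $T$ gives a point reflection $s_T\in W^+$.

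Let $\mathcal J$ be the set of the twelve neighbours of $1$. We say that an element of $\I$ is \emph{outer} if it is not in $\mathcal J\cup\{1\}$, and that a simplex is outer if all its vertices are. The elements $s_a$, $a\in\mathcal J$, generate a copy of $W_{12}$. Sending the other generators to the identity defines a retraction
\[\rho\colon W\to W_{12}.\]

Colour the elements of $\I$ with the numbers $1,\dotsc,5$ according to their left coset modulo $\mathcal T$. Two elements of the same coset have scalar product in $\{0,\pm\frac12,\pm1\}$, so adjacent vertices have different colours. Sending $s_a$ to the basis vector $e_i$, where $i$ is the colour of $a$, defines a homomorphism $\lambda\colon W\to\Z_2^5$. It maps $W^+$ into the subgroup $Q\cong\Z_2^4$ of vectors of even weight. Set
\[q_i=\sum_{j\neq i}e_j,\qquad i=1,\dotsc,5.\]
These elements generate $Q$, and their sum is zero.

\begin{lemma}
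\label{lemma:colours}
Let $\gamma\in W$ have finite order. Then $\lambda(\gamma)=0$ if and only if $\gamma=1$, and $\lambda(\gamma)$ is one of the $q_i$ if and only if $\gamma$ is a point reflection. Moreover, for each $i$ there is an outer tetrahedron $T$ with $\lambda(s_T)=q_i$.
\end{lemma}
\begin{proof}
The first part follows from the fact that $\lambda(s_T)$ has weight $|T|$ for every simplex $T$.

Left multiplication by $\I$ permutes the colours transitively, so each colour $i$ is omitted by some tetrahedron $T$. Since $-1\in\mathcal T$, it is also omitted by $-T$. If $T$ is not outer, its vertices lie within $72^\circ$ of $1$, and then $-T$ is outer.
\end{proof}

Let $N$ be the normal closure in $W$ of the point reflections $s_T$, where $T$ ranges among the outer tetrahedra. By construction,
\begin{equation}
\label{eqn:N}
N\subset W^+\cap\ker\rho.
\end{equation}

\begin{lemma}
\label{lemma:collapse}
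Let $D_\infty=\langle u,t\mid u^2=t^2=1\rangle$. There is an isomorphism
\[W/N\cong W_{12}\times D_\infty\]
which is the identity on $W_{12}$, sends $s_1$ to $u$, and sends $s_a$ to $t$ for every outer $a$.
\end{lemma}
\begin{proof}
Write $\equiv$ for congruence modulo $N$. We first show that
\begin{equation}
\label{eqn:edge}
s_a\equiv s_b\qquad\text{if $a,b$ are adjacent and $\re a\leq0$.}
\end{equation}
All the neighbours of $a$ form an angle of at least $54^\circ$ with $1$, so they are outer. Let $d_1,\dotsc,d_5$ be the link of the edge $ab$, in cyclic order. The five tetrahedra $\{a,b,d_l,d_{l+1}\}$ are outer, hence
\[s_as_b\equiv s_{d_l}s_{d_{l+1}},\qquad l\in\Z_5.\]
It follows that $s_{d_{l-1}}\equiv s_{d_{l+1}}$ for all $l$. Since $5$ is odd, all the $s_{d_l}$ are congruent, which gives~\eqref{eqn:edge}.

By convexity of the $600$-cell, every vertex other than $-1$ has a neighbour with smaller real part. Therefore, $s_a\equiv s_{-1}$ whenever $\re a\leq0$. The remaining outer vertices $b$ have real part $\tau^{-1}/2$ or $1/2$, and each has a neighbour with nonpositive real part:
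\begin{itemize}
\item If $\re b=\tau^{-1}/2$, this follows from convexity, as $\tau^{-1}/2$ is the smallest positive real part in $\I$.
\item The elements with real part $1/2$ form a single conjugacy class, so we may assume that $b=\frac12(1+i+j+k)$. If $a\in\I$ has real part zero and its other coordinates are $\tau/2$, $1/2$, $\tau^{-1}/2$ in some order, then $\langle a,b\rangle=\frac14(\tau+1+\tau^{-1})=\tau/2$.
\end{itemize}
By~\eqref{eqn:edge}, all the outer generators have the same image $t$ in $W/N$.

We now substitute into the presentation of $W$. The relations defining $N$ become $t^4=1$, which is redundant. The vertex $1$ is adjacent to every element of $\mathcal J$ and to no outer vertex. Every $a\in\mathcal J$ has an outer neighbour, namely $a^2$. Thus, we are left with the presentation of $W_{12}\times D_\infty$.
\end{proof}

\begin{lemma}
\label{lemma:extend}
Every nonempty simplex $T\subset\mathcal J$ is contained in a tetrahedron whose other vertices are outer.
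\end{lemma}
\begin{proof}
The link of $T$ contains $1$, and its outer vertices are those which are neither equal nor adjacent to $1$. An icosahedron has a triangle which avoids a given vertex and its neighbours, and a pentagon has an edge with the same property. If $T$ is a triangle, its link consists of two nonadjacent points.
\end{proof}

For a subgroup $\Gamma\subset W^+$, denote by $\Gamma_{\mathrm{pt}}$ the normal subgroup generated by the point reflections in $\Gamma$.

\begin{proposition}
\label{prop:lattice}
Let $G$ be a finitely presented group. There are subgroups $\Gamma\subset W^+$ of arbitrarily large finite index such that $N\subset\Gamma$ and $\Gamma/\Gamma_{\mathrm{pt}}\cong G$.
\end{proposition}
\begin{proof}
Take $H$ as in Lemma~\ref{lemma:H} and set
\[\Gamma=W^+\cap\rho^{-1}(H).\]
Since $\ker\rho$ contains orientation-reversing elements, $\rho(\Gamma)=H$ and $[W^+:\Gamma]=[W_{12}:H]$. By~\eqref{eqn:N}, $\Gamma$ contains $N$. As $N$ is generated by point reflections, $N\subset\Gamma_{\mathrm{pt}}$. It suffices to prove that
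\[\rho(\Gamma_{\mathrm{pt}})=H_{\mathrm{tor}},\qquad \Gamma\cap\ker\rho\subset\Gamma_{\mathrm{pt}},\]
because then $\Gamma/\Gamma_{\mathrm{pt}}\cong H/H_{\mathrm{tor}}\cong G$.

The inclusion $\rho(\Gamma_{\mathrm{pt}})\subset H_{\mathrm{tor}}$ is clear. Conversely, a nontrivial element of finite order in $H$ has the form $h=ws_Tw^{-1}$, with $w\in W_{12}$ and $T\subset\mathcal J$ a simplex. Extend $T$ to a tetrahedron $T'$ as in Lemma~\ref{lemma:extend}. Then $\sigma=ws_{T'}w^{-1}$ is a point reflection with $\rho(\sigma)=h$. In particular, $\sigma\in\Gamma$, and the first claim follows.

By Lemma~\ref{lemma:collapse}, $(\Gamma\cap\ker\rho)/N$ is the group of words of even length in $D_\infty$, which is generated by $ut$. Choose $h$ above to be a point reflection of $\Hyp^3$, so that $T$ is a triangle. Then
\[\sigma'=ws_{T\cup\{1\}}w^{-1}\]
is a second point reflection in $\Gamma$. The images of $\sigma'$ and $\sigma$ in $W_{12}\times D_\infty$ are $(h,u)$ and $(h,t)$. Therefore, $\sigma'\sigma\in\Gamma_{\mathrm{pt}}$ has image $(1,ut)$, which proves the second claim.
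\end{proof}

\section{Pseudo-K\"ahler-Einstein orbifolds}
\label{sec:orbifolds}
In this section we associate to the lattice $\Gamma$ a pseudo-K\"ahler-Einstein orbifold whose singularities come from the point reflections alone.

Write elements of $\C^4=\mathbb H\oplus\mathbb H$ as $v=(v_-,v_+)$, with scalars acting on the right. The twistor space of $\Hyp^4$ is
\[\Tw=\{[v]\in\CP^3\mid |v_+|<|v_-|\}.\]
Indeed, $\Hyp^4$ is the space of quaternionic lines on which $|v_+|^2-|v_-|^2$ is negative, and its group of orientation-preserving isometries is $\mathrm{Sp}(1,1)/\{\pm1\}$. This group acts holomorphically on $\Tw$, and the natural map $\Tw\to\Hyp^4$ is an equivariant $\CP^1$-bundle. The point reflection at the line $v_+=0$ is $(v_-,v_+)\mapsto(v_-,-v_+)$.

Identify $\Hyp^2$ with the unit disc, with coordinate $w$, and set
\[D=\Tw\times\Hyp^2.\]
This is a simply connected complex manifold of dimension four. In the affine chart $v_-=(1,\zeta)$, $v_+=z=(z_1,z_2)$, define
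\begin{equation}
\label{eqn:potential}
\omega=\ddbar\varphi,\qquad \varphi=-4\log(1+|\zeta|^2-|z|^2)-2\log(1-|w|^2).
\end{equation}
The form $\omega$ is globally defined on $D$ and invariant under $\mathrm{Sp}(1,1)\times\mathrm{SU}(1,1)$, being a sum of multiples of the indefinite Fubini-Study form and the Poincar\'e form. At the origin it is negative in the direction of $\zeta$ and positive in the other three, so it has complex signature $(3,1)$.

The determinant of the complex Hessian of $\varphi$ is a constant multiple of $e^\varphi$. Therefore, $\omega$ is the curvature of an invariant metric on the canonical bundle $K_D$, and the associated pseudo-K\"ahler metric satisfies
\begin{equation}
\label{eqn:einstein}
\ric=-g.
\end{equation}

Consider the orientation-preserving subgroup of the reflection group of a right-angled pentagon in $\Hyp^2$, namely
\[\Delta=\langle\delta_1,\dotsc,\delta_5\mid\delta_i^2=1,\ \delta_1\dotsm\delta_5=1\rangle.\]
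Its nontrivial point stabilizers have order two and are generated by the conjugates of the $\delta_i$. The assignment $\delta_i\mapsto q_i$ defines a surjective homomorphism $\mu\colon\Delta\to Q$. Since the abelianization of $\Delta$ has order $16$, we have $\ker\mu=[\Delta,\Delta]$.

Given $\Gamma$ as in Proposition~\ref{prop:lattice}, define
\[\Pi=\{(\gamma,\delta)\in\Gamma\times\Delta\mid\lambda(\gamma)=\mu(\delta)\},\qquad X=\Pi\backslash D.\]
The group $\Pi$ has finite index in $W^+\times\Delta$, so it acts properly discontinuously and cocompactly on $D$, preserving $\omega$. Thus, $X$ is a compact pseudo-K\"ahler-Einstein orbifold.

\begin{lemma}
\label{lemma:fixed}
Every nontrivial stabilizer for the action of $\Pi$ on $\Hyp^4\times\Hyp^2$ has order two. It is generated by a pair $(\sigma,\delta)$, where $\sigma$ is a point reflection and $\delta$ is conjugate to some $\delta_i$. Up to an element of $\mathrm{Sp}(1,1)\times\mathrm{SU}(1,1)$, this pair acts on $D$ as
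\begin{equation}
\label{eqn:involution}
(\zeta,z,w)\mapsto(\zeta,-z,-w).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $(\gamma,\delta)\in\Pi$ fixes a point, so that $\gamma$ and $\delta$ have finite order. If $\delta=1$, then $\lambda(\gamma)=0$, and $\gamma=1$ by Lemma~\ref{lemma:colours}. Hence, a stabilizer in $\Pi$ injects into a stabilizer in $\Delta$. If $\delta\neq1$, then $\lambda(\gamma)=q_i$ for some $i$, and $\gamma$ is a point reflection by the same lemma. Moving the fixed point to the origin gives~\eqref{eqn:involution}.
\end{proof}

The fixed points in $\Hyp^4\times\Hyp^2$ are therefore isolated, and they form finitely many orbits. The singular set of $X$ is the disjoint union of finitely many copies of $\CP^1$, one for each orbit.

\begin{proposition}
\label{prop:pi1}
The topological space $X$ has fundamental group $\Gamma/\Gamma_{\mathrm{pt}}$.
\end{proposition}
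\begin{proof}
Let $\Pi_0$ be the subgroup generated by the elements with a fixed point in $D$. By Lemma~\ref{lemma:fixed}, it is generated by the pairs $(\sigma,\delta)$, where $\sigma\in\Gamma$ is a point reflection with $\lambda(\sigma)=q_i$ and $\delta$ is conjugate to $\delta_i$. By Theorem~\ref{thm:armstrong}, $\pi_1(X)\cong\Pi/\Pi_0$.

The projection $\Pi\to\Gamma$ is surjective with kernel $\{1\}\times[\Delta,\Delta]$, and it maps $\Pi_0$ onto $\Gamma_{\mathrm{pt}}$. It remains to show that $\Pi_0$ contains the kernel.

Since $N\subset\Gamma$, Lemma~\ref{lemma:colours} gives point reflections $\sigma_1,\dotsc,\sigma_5\in\Gamma$ with $\lambda(\sigma_i)=q_i$. For every $x\in\Delta$, the group $\Pi_0$ contains
\[(\sigma_i,\delta_i)(\sigma_i,x\delta_ix^{-1})=(1,[\delta_i,x]).\]
Because the $\delta_i$ generate $\Delta$, these commutators generate $[\Delta,\Delta]$.
\end{proof}

\begin{theorem}
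\label{thm:einstein}
For every finitely presented group $G$ there is a compact, locally homogeneous Sasaki-Einstein manifold of signature $(3,6)$ whose Reeb orbits are closed and whose space of Reeb orbits has fundamental group $G$.
\end{theorem}
\begin{proof}
By~\eqref{eqn:einstein}, the metric $g'=-g/10$ on $D$ has complex signature $(1,3)$ and Ricci tensor $10g'$. By Proposition~\ref{prop:circle}, the unit circle bundle $S$ of $K_D$ is Sasaki-Einstein. It is homogeneous under $\mathrm{Sp}(1,1)\times\mathrm{SU}(1,1)\times\mathrm{U}(1)$.

The involution~\eqref{eqn:involution} acts as $-1$ on $K_D$ along its fixed curve. Hence $\Pi$ acts freely on $S$, and $\Pi\backslash S$ is a compact manifold whose space of Reeb orbits is $X$. The statement follows from Propositions~\ref{prop:lattice} and~\ref{prop:pi1}.
\end{proof}

\begin{remark}
In Riemannian signature, the same group is always finite. Indeed, it is a quotient of the fundamental group of the Sasaki-Einstein manifold, which is finite by Myers' theorem.
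\end{remark}

\section{Realization results}
In this section we resolve the singularities of $X$ and deduce the main theorem.

We first describe the resolution as a complex manifold. The functions
\[a=\frac{|v_+|^2}{|v_-|^2}=\frac{|z|^2}{1+|\zeta|^2},\qquad r=a+|w|^2\]
are globally defined on $D$. The projection $([v],w)\mapsto[v_-]$ identifies $D$ with an open neighbourhood of the zero section in the Hermitian bundle
\[\mathcal N=\mathcal O(1)\oplus\mathcal O(1)\oplus\mathcal O\to\CP^1.\]
Here $r$ is the squared norm, and the involution~\eqref{eqn:involution} is multiplication by $-1$ on the fibres.

Fix $0<c<\frac12$ so small that the singular curves of $X$ have disjoint neighbourhoods of the form $U/\{\pm1\}$, where $U=\{r<c\}$. Replace each of them with $\widetilde U/\{\pm1\}$, where $\widetilde U$ is the blow-up of $U$ along the zero section. Writing $y=(z_1,z_2,w)$, the functions
\begin{equation}
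\label{eqn:coordinates}
\zeta,\qquad s=y_k^2,\qquad u_j=y_j/y_k\quad(j\neq k)
\end{equation}
are holomorphic coordinates on $\widetilde U/\{\pm1\}$, for $k=1,2,3$. We obtain a compact complex manifold $Y$, with an exceptional divisor $E$ locally defined by $s=0$. Each component of $E$ is a copy of the $\CP^2$-bundle $\mathbb P(\mathcal N)$, and has normal bundle $\mathcal O_{\mathbb P(\mathcal N)}(-2)$.

\begin{proposition}
\label{prop:resolution}
The manifold $Y$ has the same fundamental group as $X$. It carries a Hermitian holomorphic line bundle $A$ whose curvature is a pseudo-K\"ahler form of complex signature $(3,1)$, and which has degree one on some two-sphere.
\end{proposition}
\begin{proof}
The spaces $U/\{\pm1\}$ and $\widetilde U/\{\pm1\}$ retract onto $\CP^1$ and $\mathbb P(\mathcal N)$ respectively, so they are simply connected. They coincide away from these subspaces, and the first claim follows from van Kampen's theorem.

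\textbf{1.} We modify the potential~\eqref{eqn:potential}. Write
\[\varphi=-4\log(1+|\zeta|^2)+\psi,\qquad \psi=-4\log(1-a)-2\log(1-|w|^2).\]
The restrictions of $\psi$ and $r^2$ to a fibre of $\mathcal N$ are strictly plurisubharmonic away from the origin. We have $\psi<r^2+c/8$ near $r=0$, whereas
\[\psi\geq2r\geq c>r^2+c/8\qquad\text{for }c/2\leq r<c.\]
Let $\Psi_0$ be a regularized maximum of $\psi$ and $r^2+c/8$ on $U$ (see \cite[Lemma~I.5.18]{Demailly}). It is a smooth function of $a$ and $|w|^2$, which equals $r^2+c/8$ near $r=0$ and $\psi$ for $r\geq c/2$. On each fibre, it is strictly plurisubharmonic away from the origin.

Let $\chi$ be a smooth function equal to $1$ near $0$ and to $0$ on $[c/2,\infty)$, and set
\[\Psi=\Psi_0+\epsilon\chi(r)\log r,\qquad\epsilon=\frac1{2m-1},\]
where $m$ is a positive integer. The function $\log r$ is plurisubharmonic on each fibre, and the derivative of $\chi(r)$ is supported in a compact set on which $r\neq0$. Hence, for $m$ large, $\Psi$ is still strictly plurisubharmonic on each fibre away from the origin.

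The function $\Psi-\psi$ is invariant under~\eqref{eqn:involution} and vanishes for $r\geq c/2$. Performing this modification near each singular curve, we obtain a closed real $(1,1)$-form
\[\omega_Y=\omega+\ddbar(\Psi-\psi)\]
on $Y\setminus E$.

\textbf{2.} We show that $\omega_Y$ has complex signature $(3,1)$ on $Y\setminus E$. The group $\mathrm{Sp}(1)$, acting on $v_-$, is transitive on $\CP^1$ and preserves $\omega$, $a$ and $w$. Therefore, it suffices to consider points of $U$ with $\zeta=0$. At these points,
\[\partial_\zeta a=0,\qquad\partial_\zeta\partial_{\bar z_j}a=0,\qquad\partial_\zeta\partial_{\bar\zeta}a=-a,\]
and so
\[\omega_Y=-\Bigl(4+a\frac{\partial\Psi}{\partial a}\Bigr)\,i\,d\zeta\wedge d\bar\zeta+\ddbar\bigl(\Psi|_{\zeta=0}\bigr).\]
The second summand is positive definite in the variables $y$.

For $z\neq0$, the function $x\mapsto\Psi(0,e^xz,w)$ of the real variable $x$ is convex, by plurisubharmonicity and invariance under rotations. It is bounded above as $x\to-\infty$, hence nondecreasing. Thus $a\,\partial\Psi/\partial a\geq0$, and the first summand is negative.

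\textbf{3.} We extend $\omega_Y$ across $E$. In the coordinates~\eqref{eqn:coordinates} we have $r=|s|h$, where $h$ is a smooth positive function of $\zeta$ and $u$. Near $E$,
\begin{equation}
\label{eqn:nearE}
\Psi=|s|^2h^2+\epsilon\log h+\epsilon\log|s|+c/8.
\end{equation}
Since $\log|s|$ is pluriharmonic for $s\neq0$, the form $\omega_Y$ extends smoothly to $Y$. At a point with $s=0$ and $\zeta=0$, it equals
\begin{equation}
\label{eqn:onE}
-\Bigl(4+\epsilon\frac{|z|^2}{|y|^2}\Bigr)\,i\,d\zeta\wedge d\bar\zeta+\epsilon\,\ddbar\log(1+|u|^2)+h^2\,i\,ds\wedge d\bar s,
\end{equation}
where $|z|^2/|y|^2$ is viewed as a function of $u$. This form has complex signature $(3,1)$. Thus, $\omega_Y$ is a pseudo-K\"ahler form on $Y$.

\textbf{4.} We construct the line bundle. Multiplying the squared norm on $K_D$ by $e^{\psi-\Psi}$ gives a Hermitian metric on $K_Y|_{Y\setminus E}$ with curvature $\omega_Y$. We have
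\[d\zeta\wedge dy_1\wedge dy_2\wedge dy_3=\pm\frac{y_k}2\,\Omega,\]
where $\Omega$ is the local frame of $K_Y$ determined by the coordinates~\eqref{eqn:coordinates}. Together with $|y_k|^2=|s|$ and~\eqref{eqn:nearE}, this shows that $-\log|\Omega|^2$ differs from $(1+\epsilon)\log|s|$ by a smooth function.

Since $(2m-1)(1+\epsilon)=2m$, the induced metric extends to a smooth Hermitian metric on
\[A=K_Y^{2m-1}\otimes\mathcal O(-mE),\]
which has local frame $s^m\Omega^{2m-1}$. Its curvature is $(2m-1)\omega_Y$. Finally, let $\ell$ be a line in a fibre of $\mathbb P(\mathcal N)$. By~\eqref{eqn:onE} we have $\int_\ell\omega_Y=2\pi\epsilon$, so $A$ has degree one on $\ell$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $G$ be a finitely presented group, and let $p,q\geq1$ satisfy $\max\{p,q\}\geq3$. Then $G$ is the fundamental group of
\begin{enumerate}
\item a compact pseudo-K\"ahler manifold of complex signature $(p,q)$, whose second Betti number can be taken arbitrarily large;
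\item a compact regular Sasaki manifold of signature $(2p+1,2q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\Gamma$ as in Proposition~\ref{prop:lattice}, and construct $X$ and $Y$ as above. By Propositions~\ref{prop:pi1} and~\ref{prop:resolution}, $\pi_1(Y)\cong G$. For $p\geq3$, consider the Hermitian line bundle
\[A\boxtimes\mathcal O(1)\boxtimes\mathcal O(-1)\to Y\times\CP^{p-3}\times\CP^{q-1},\]
with the standard metrics on the last two factors. The base has fundamental group $G$, the curvature is a pseudo-K\"ahler form of complex signature $(p,q)$, and the degree on $\ell$ is one. Changing the sign of the pseudo-K\"ahler form interchanges $p$ and $q$, which covers the case $q\geq3$. The Sasaki manifold is given by Proposition~\ref{prop:circle}.

It remains to bound $b_2(Y)$ from below. Let $x\in\Hyp^4$ be the centre of $s_T$, for an outer tetrahedron $T$. Every point of the orbit $Wx$ is the centre of a point reflection in $N\subset\Gamma$. The stabilizer of $x$ in $W$ has order $16$, so $Wx$ splits into at least $[W:\Gamma]/16$ orbits of $\Gamma$. Points in different orbits give rise to different singular curves of $X$, hence to different components $E_i$ of $E$. For lines $\ell_j\subset E_j$ as above, $E_i\cdot\ell_j$ equals $-2$ if $i=j$ and zero otherwise. Therefore
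\[b_2(Y)\geq[W:\Gamma]/16,\]
and the index can be made arbitrarily large.
\end{proof}

\begin{remark}
In particular, the fundamental group of a compact pseudo-K\"ahler fourfold can be infinite cyclic, free of any finite rank, or a group with unsolvable word problem. The same applies to compact indefinite Sasaki manifolds of dimension nine.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} fails for $(p,q)=(1,1)$, because the free group of rank two is not the fundamental group of any compact complex surface. Such a surface would have even first Betti number, so it would be K\"ahler (see \cite{BHPV}); however, it would have a double cover with $b_1=3$.
\end{remark}

\begin{remark}
The form $\omega_Y$ coincides with the Einstein form $\omega$ outside the neighbourhoods $\widetilde U/\{\pm1\}$, and $c$ can be taken arbitrarily small. We do not know whether every finitely presented group is the fundamental group of a smooth compact pseudo-K\"ahler-Einstein or Sasaki-Einstein manifold.
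\end{remark}

\begin{thebibliography}{99}
\bibitem{ABCKT} J.~Amor\'os, M.~Burger, K.~Corlette, D.~Kotschick and D.~Toledo. \emph{Fundamental groups of compact K\"ahler manifolds}. Amer. Math. Soc., 1996.
\bibitem{Armstrong} M.~A. Armstrong. The fundamental group of the orbit space of a discontinuous group. \emph{Proc. Cambridge Philos. Soc.}, 64:299--301, 1968.
\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven. \emph{Compact complex surfaces}. Springer, second edition, 2004.
\bibitem{BG} C.~P. Boyer and K.~Galicki. \emph{Sasakian geometry}. Oxford University Press, 2008.
\bibitem{CG} D.~Conti and A.~Gil-Garc\'ia. Pseudo-K\"ahler and hypersymplectic structures on semidirect products. arXiv:2310.20660.
\bibitem{CRS} D.~Conti, F.~A. Rossi and R.~Segnan Dalmasso. Pseudo-K\"ahler and pseudo-Sasaki structures on Einstein solvmanifolds. arXiv:2206.13825.
\bibitem{CFU} L.~A. Cordero, M.~Fern\'andez and L.~Ugarte. Pseudo-K\"ahler metrics on six-dimensional nilpotent Lie algebras. \emph{J. Geom. Phys.}, 50:115--137, 2004.
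\bibitem{Coxeter} H.~S.~M. Coxeter. \emph{Regular polytopes}. Dover, third edition, 1973.
\bibitem{Davis} M.~W. Davis. \emph{The geometry and topology of Coxeter groups}. Princeton University Press, 2008.
\bibitem{Demailly} J.-P. Demailly. \emph{Complex analytic and differential geometry}. Institut Fourier, 2012.
\bibitem{FP1} J.~Fine and D.~Panov. Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle. \emph{Geom. Topol.}, 14:1723--1763, 2010.
\bibitem{FP2} J.~Fine and D.~Panov. The diversity of symplectic Calabi-Yau 6-manifolds. \emph{J. Topol.}, 6:644--658, 2013.
\bibitem{Gompf} R.~E. Gompf. A new construction of symplectic manifolds. \emph{Ann. of Math.}, 142:527--595, 1995.
\bibitem{GS} P.~Griffiths and W.~Schmid. Locally homogeneous complex manifolds. \emph{Acta Math.}, 123:253--302, 1969.
\bibitem{Hatakeyama} Y.~Hatakeyama. Some notes on differentiable manifolds with almost contact structures. \emph{T\^ohoku Math. J.}, 15:176--181, 1963.
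\bibitem{Hempel} J.~Hempel. \emph{3-Manifolds}. Princeton University Press, 1976.
\bibitem{Kapovich} M.~Kapovich. Dirichlet fundamental domains and topology of projective varieties. \emph{Invent. Math.}, 194:631--672, 2013.
\bibitem{LU} A.~Latorre and L.~Ugarte. Nilmanifolds with non-nilpotent complex structures and their pseudo-K\"ahler geometry. arXiv:2407.18692.
\bibitem{PP} D.~Panov and A.~Petrunin. Telescopic actions. \emph{Geom. Funct. Anal.}, 22:1814--1831, 2012.
\bibitem{Petean} J.~Petean. Indefinite K\"ahler-Einstein metrics on compact complex surfaces. \emph{Comm. Math. Phys.}, 189:227--235, 1997.
\bibitem{Reznikov} A.~G. Reznikov. Symplectic twistor spaces. \emph{Ann. Global Anal. Geom.}, 11:109--118, 1993.
\bibitem{Serre} J.-P. Serre. Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$. In \emph{Symposium internacional de topolog\'ia algebraica}, pages 24--53. Mexico City, 1958.
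\bibitem{Taubes} C.~H. Taubes. The existence of anti-self-dual conformal structures. \emph{J. Differential Geom.}, 36:163--253, 1992.
\end{thebibliography}
\end{document}
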